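\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\barm}{\overline{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\ul}{\underline}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Asymptotic Forms at Projective Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Gover derived an asymptotic form for projectively pre-compact
pseudo-Riemannian metrics under a hypothesis on the Ricci curvature. We remove the
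hypothesis and prove a converse. A metric is projectively pre-compact if and only if
it is a scattering metric whose leading coefficients satisfy one first order
identity. Its boundary is then always strongly totally geodesic, and the mass aspect
is defined on the whole boundary, including light-like infinity.

This is a case of a classification in which no order is prescribed. We give local
asymptotic forms for all metrics with divergent volume density whose projective
structure extends to the boundary, either smoothly or in the weak sense used for
pre-compactness. In particular, the order of a projectively compact or pre-compact
metric is $2/k$ for an integer $k$. For $k\neq 2$, the known sufficient form for
projective compactness is also necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
To attach a boundary at infinity to a pseudo-Riemannian manifold, one has to decide
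which part of the geometry should survive there. Penrose's conformal compactification
keeps the light cones. The projective compactification of \v Cap and Gover \cite{CG1}
keeps the unparametrized geodesics. Let $\barm$ be a manifold of dimension $n+1\geq2$
with boundary $\p M$ and interior $M$, and let $g$ be a metric on $M$ with Levi-Civita
connection $\nabla$. Then $g$ is \emph{projectively compact of order $\beta>0$} if,
for local defining functions $\rho$ for $\p M$, the projective modification
$\nabla+\frac{d\rho}{\beta\rho}$ is smooth up to the boundary. Minkowski space has such
a compactification of order one, and hyperbolic space has one of order two.

This is a condition on a connection, and a basic problem is to find out what it says
about the metric. If $k=2/\beta$ is an integer, Theorem 2.6 of \cite{CG1} shows that
\begin{equation}\label{form-k}
g=\frac{C\,d\rho^2}{\rho^{2k}}+\frac{h}{\rho^k}
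\end{equation}
is projectively compact of order $\beta$ under the following conditions: $C$ and $h$
are smooth up to the boundary, $C$ has no zeros, $h$ is non-degenerate on $T\p M$, and
$\zeta\cdot C=\Or(\rho^k)$ for all vector fields $\zeta$ with $d\rho(\zeta)\equiv0$.
The converse was proved for $\beta=2$ in \cite{CG2}. For $\beta=1$ it was proved in
\cite{CG1} for Ricci-flat metrics, away from light-like infinity. We know of no
converse for other orders. One may also ask whether an order exists as soon as the
projective structure of $g$ extends to the boundary while $\nabla$ does not. This is
known for Einstein metrics \cite{CG1}, for scalar curvature bounded away from zero
\cite{CG3}, and for scalar-flat metrics that satisfy a rank condition \cite{FG}.

In general relativity, projective compactness is too restrictive, since it excludes a
non-constant mass aspect in the asymptotic form of Ashtekar and Romano, see
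\cite{AR,BCH}. For this reason \v Cap and Gover \cite{CG4} introduced
\emph{projective pre-compactness} (of order one), which allows the modified connection
a simple pole of a specific type. Their main result on metrics, Theorem 3.5 of
\cite{CG4}, states that a projectively pre-compact metric can be written as
\begin{equation}\label{form-sc}
g=\frac{C\,d\rho^2}{\rho^4}+\frac{\lambda\odot d\rho}{\rho^3}+\frac{h}{\rho^2},
\end{equation}
and it gives differential identities for the boundary values $\ul C$, $\ul\lambda$,
$\ul h$ of the coefficients, restricted to $T\p M$. The theorem assumes that $g$ is
\emph{asymptotically tangentially Ricci flat}. This means that $\Ric(\xi,\eta)$ is
smooth up to the boundary if one entry is tangent to $\p M$, and vanishes there if both
are. Away from light-like infinity, the assumption forces the induced boundary metric
to be Einstein.

Our first main result removes this assumption and turns the asymptotic form into a
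characterization. It combines Theorems \ref{thm-one} and \ref{thm-mass}. Here
$\nabla^\rho$ is the connection induced on $T\p M$ by $\nabla+\frac{d\rho}\rho$, and
$\Rho^\rho$ is its Schouten tensor.

\begin{thm*}
Let $g$ be any pseudo-Riemannian metric on $M$ and let $\rho$ be any defining function
for $\p M$.

(1) The metric $g$ is projectively pre-compact of order one if and only if it has the
form \eqref{form-sc}, with $C$, $\lambda$ and $h$ smooth up to the boundary, such that
\begin{equation}\label{cond}
\begin{pmatrix}\ul C&\frac12\ul\lambda\\ \frac12\ul\lambda&\ul h\end{pmatrix}
\text{ is non-degenerate}\qquad\text{and}\qquad \ul\lambda=-d\ul C.
\end{equation}

(2) In this case the boundary is strongly totally geodesic, and $\ul C$ is a defining
function for its zero set $\p M_0$. The Ricci curvature has a smooth tangential
boundary value $\ul{\Ric}$. If $n\geq2$, then
$S:=\Rho^\rho-\frac1{n-1}\ul{\Ric}$ satisfies
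\begin{equation}\label{ident}
\ul h=-\tfrac12\nabla^\rho\ul\lambda+\ul C\,S,\qquad
(\nabla^\rho_\xi\ul h)(\eta,\zeta)=
\tfrac12\big(S(\xi,\eta)\ul\lambda(\zeta)+S(\xi,\zeta)\ul\lambda(\eta)\big).
\end{equation}

(3) In the same case, define $f$ by $dC+\lambda=f\,d\rho$ along $\p M$. Then $g$ is
projectively compact of order one if and only if $2\ul C\,df=f\,d\ul C$. If each
component of $\p M$ meets $\p M_0$, this is equivalent to $f=0$.
\end{thm*}

For $\ul{\Ric}=0$, the identities \eqref{ident} are those of \cite{CG4}. The function
$f$ extends the mass aspect across $\p M_0$.

The argument does not need the order to be one, or even to exist. We say that the
projective structure of $g$ \emph{almost extends} if it locally contains a connection
with at worst the type of pole allowed in \cite{CG4}, see Definition \ref{def}. The
only remaining hypothesis is that the volume density of $g$ diverges along $\p M$.
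This holds for pre-compact metrics of any order. If the projective structure extends
smoothly, it just says that $\nabla$ does not extend near any boundary point. Our second
main result combines Theorems \ref{thm-class} and \ref{thm-smooth} with Corollary
\ref{cor-order}.

\begin{thm*}
Let $g$ be a pseudo-Riemannian metric on $M$ whose volume density diverges along $\p M$.

(1) The projective structure of $g$ almost extends if and only if each $p\in\p M$ has a
neighborhood with a defining function $\rho$ for which one of the following holds.
\begin{itemize}
\item[(A)] There is a smooth function $\varphi$ of one variable, with $\varphi(0)=0$ and
$\varphi(t)>0$ for $t>0$, such that
\begin{equation}\label{form-phi}
g=\frac{C\,d\rho^2}{\varphi(\rho)^2}+\frac{h}{\varphi(\rho)}.
\end{equation}
Here $C$ and $h$ are smooth, $C$ has no zeros, $h$ is non-degenerate on $T\p M$, and
$\zeta\cdot C\in\frac{\varphi(\rho)}{\rho}C^\infty$ whenever $d\rho(\zeta)\equiv0$.
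\item[(B)] The metric satisfies \eqref{form-sc} and \eqref{cond}, and $\ul C(p)=0$.
\end{itemize}

(2) The projective structure extends smoothly if and only if, in addition,
$\zeta\cdot C\in\varphi(\rho)C^\infty$ in case (A), and $f=0$ near $p$ in case (B).

(3) If $g$ is projectively pre-compact of order $\beta$, then $k=2/\beta$ is an integer.
For $k\neq2$, pre-compactness of order $2/k$ is equivalent to local existence of a form
\eqref{form-k} with $\zeta\cdot C=\Or(\rho^{k-1})$. Compactness of that order is
equivalent to the same with $\zeta\cdot C=\Or(\rho^k)$.

(4) Let $\p M$ be connected and let the projective structure extend (almost extend).
Then $g$ is projectively compact (pre-compact) of some order, unless its volume density
grows faster than any power of $1/\rho$ at every boundary point.
\end{thm*}

The article is organized as follows. Section \ref{2} studies the solution of the
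metrizability equation determined by $g$. Extending this solution to the boundary is an
idea from \cite{CG2,CG3}, where the projective structure is smooth and parallel
transport is available. In our setting the equation is singular. We prove that the
solution is nevertheless smooth, and we determine how it can degenerate. Section
\ref{3} derives the asymptotic forms and their consequences.

\section{Almost smooth projective structures}\label{2}
The aim of this section is to control the inverse metric, suitably weighted, along the
boundary. No assumptions on curvature or signature are made.

\subsection{Setup and background}\label{2.1}
We use \emph{adapted charts} $U=[0,\varepsilon)\times B$, where $B$ is a ball. The
coordinates are a defining function $x^0=\rho$ and $y=(x^1,\dots,x^n)$. Charts are
shrunk without comment. The indices $a,b,c,d,e$ run from $0$ to $n$, and $i,j,l,r$ run
from $1$ to $n$. ``Smooth'' means smooth up to the boundary. As in \cite{CG4},
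$F=\Or(\rho^k)$ means that $\rho^{-k}F$ is smooth. Bounds on size up to a constant are
written with $\lesssim$. All connections are torsion-free, and $\nabla+\Upsilon$ denotes
the connection $\nabla_\xi\eta+\Upsilon(\xi)\eta+\Upsilon(\eta)\xi$.

\begin{definition}\label{def}
(1) A connection on $M$ is \emph{almost smooth} if, in adapted charts, its Christoffel
symbols $\Gamma^i_{00}$ are $\Or(\rho^{-1})$ and all its other symbols are smooth.

(2) The projective structure of $g$ \emph{extends} (\emph{almost extends}) if, near each
boundary point, it contains a smooth (almost smooth) connection.

(3) The metric $g$ is \emph{projectively pre-compact of order $\beta>0$} if
$\nabla+\frac{d\rho}{\beta\rho}$ is almost smooth.
\end{definition}

Part (1) is the coordinate form of conditions (i)--(iii) in Definition 2.2 of
\cite{CG4}, so it does not depend on the chart. For $\beta=1$, part (3) is the notion of
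that article. A projective change by a smooth one-form preserves almost smoothness, and
no projective change alters the symbols $\Gamma^i_{00}$.

In an adapted chart we put
$$
\tau:=|\det(g_{ab})|^{-1/(n+2)},\qquad \hn:=\nabla+\tfrac12d\log\tau .
$$
We denote the Christoffel symbols of $\hn$ by $\Pi^c_{ab}$. They satisfy $\Pi^c_{ac}=0$,
so they are Thomas's projective parameters. We say that \emph{the volume density
diverges} if $\tau$ tends to zero at each boundary point.

\begin{lemma}\label{lem-thomas}
The projective structure extends (almost extends) if and only if $\hn$ is smooth (almost
smooth). The metric is projectively compact (pre-compact) of order $\beta$ if and only
if, in addition, $\rho^{-2/\beta}\tau$ extends to a smooth positive function.
\end{lemma}
\begin{proof}
The symbols of $\nabla+\Upsilon$ have trace
$\Gamma^c_{ac}=(n+2)(\Upsilon_a-\frac12\p_a\log\tau)$. If $\nabla+\Upsilon$ is almost
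smooth, this trace is smooth. Then $\hn$ differs from $\nabla+\Upsilon$ by a smooth
projective change. For $\Upsilon=\frac{d\rho}{\beta\rho}$, the trace is smooth if and
only if $\log(\rho^{-2/\beta}\tau)$ is smooth.
\end{proof}

For the rest of Section \ref{2} we assume that \emph{$\hn$ is almost smooth and the
volume density diverges}. We write $\Pi^i_{00}=\psi^i/\rho$ with smooth $\psi^i$. The
curvature $R$ of $\hn$ is $\Or(\rho^{-1})$. Indeed, in $R_{ab}{}^c{}_d$ with $a\neq b$
the term $\p_0\Pi^i_{00}$ does not occur, and each quadratic term has at most one
singular factor.

\subsection{The metrizability equation}\label{2.2}
Put $z^{ab}:=\tau^{-1}g^{ab}$, so that $|\det z|=\tau$. From $\nabla g=0$ we get
\begin{equation}\label{met}
\hn_az^{bc}=\delta_a^b\mu^c+\delta_a^c\mu^b,\qquad\text{where}\quad
\mu^c=\tfrac12z^{cd}\p_d\log\tau .
\end{equation}
This is the metrizability equation of Sinjukov and Mike\v s. We need its prolongation,
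which holds for any connection that preserves a volume density, see Section 3 of
\cite{EM}. There is a function $\nu$ such that
\begin{equation}\label{prol}
\hn\mu=\nu\,\mathrm{id}+R*z,\qquad d\nu=R*\mu+(\hn R)*z .
\end{equation}
Here $*$ stands for linear combinations of contractions with constant coefficients.

\begin{prop}\label{prop-smooth}
The tensors $z$ and $\mu$ and the function $\tau$ are smooth up to the boundary, and
$z^{0c}=\Or(\rho)$ for all $c$.
\end{prop}
\begin{proof}
Let $\A^\delta$ be the space of functions $F$ on $U\cap M$ with
$|\p_y^\alpha F|\lesssim\rho^\delta$ for every multi-index $\alpha$. Since $\rho\Pi$,
$\rho^2R$ and $\rho^3\hn R$ are smooth, \eqref{met} and \eqref{prol} show that
$J:=(z,\rho\mu,\rho^2\nu)$ satisfies $\rho\p_0J=\mathcal BJ$ for a smooth matrix
$\mathcal B$. Fix a half-integer $N>\sup\|\mathcal B\|$. The derivative $\p_y^\alpha J$
satisfies the same system, with an inhomogeneous term that is linear in lower
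$y$-derivatives of $J$. Variation of constants and induction on $|\alpha|$ give
$J\in\A^{-N}$.

By \eqref{met}, $\mu^1=\frac12\hn_1z^{11}$ and $\mu^c=\hn_1z^{1c}$ for $c\neq1$. These
expressions do not involve $\Pi^i_{00}$. Inserting them into the case $a=0$ of
\eqref{met}, we obtain
\begin{equation}\label{tri}
\begin{aligned}
\p_0z^{00}&=(\mathcal Dz)^{00},\\
\p_0z^{0i}&=(\mathcal Dz)^{0i}-\rho^{-1}\psi^iz^{00},\\
\p_0z^{ij}&=(\mathcal Dz)^{ij}-\rho^{-1}(\psi^iz^{0j}+\psi^jz^{0i}).
\end{aligned}
\end{equation}
Here $\mathcal D$ is a linear operator with smooth coefficients that differentiates only
in $y$. If $z\in\A^\delta$ with $\delta<-1$, then integrating the three lines in turn
gives $z\in\A^{\delta+1}$. Hence $z$ and $\mu$ lie in $\A^{-1/2}$.

We claim that if some $z^{c0}$ extends continuously to the boundary, then its boundary
value is zero. Suppose it is non-zero at $p$, and consider $Y:=z^{cd}\p_d/z^{c0}$ near
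$p$, with $c$ fixed. Then $Y\cdot\rho=1$. Both $Y\cdot x^i$ and
$Y\cdot\log\tau=2\mu^c/z^{c0}$ are $\lesssim\rho^{-1/2}$, which is integrable. So a
backward flow line of $Y$ that starts close to $p$ converges to a boundary point, and
$\log\tau$ stays bounded along it. This contradicts $\tau\to0$.

By the first line of \eqref{tri}, $z^{00}$ and its $y$-derivatives extend continuously.
The boundary value is zero by the claim, so $z^{00}\in\A^{1/2}$. The second line then
gives the same conclusions for $z^{0i}$. By the third line, $z^{ij}$ and its
$y$-derivatives extend continuously.

Now suppose that $z$ is of class $C^m$ in $\rho\geq0$, with values in smooth functions
of $y$. Then $z^{00}$ is $C^{m+1}$ and vanishes for $\rho=0$, so $z^{00}/\rho$ is $C^m$.
Hence $z^{0i}$ is $C^{m+1}$, so $z^{0i}/\rho$ is $C^m$, and finally $z^{ij}$ is
$C^{m+1}$. By induction $z$ is smooth, and therefore so are $\mu$ and $\tau=\pm\det z$.
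\end{proof}

\subsection{The rank along the boundary}\label{2.3}
The tensor $K:=\tau^2g=\tau z^{-1}$ is the adjugate of $z$ up to sign, so it is smooth.
With $\Upsilon=\frac12d\log\tau$, we have
$\hn_aK_{bc}=2\Upsilon_aK_{bc}-\Upsilon_bK_{ac}-\Upsilon_cK_{ab}$. Thus
$\hn_{(a}K_{bc)}=0$. This is the classical quadratic integral associated to geodesic
equivalence, see \cite{MT}.

\begin{lemma}\label{lem-killing}
There is no boundary point at which $K$ and all its first derivatives vanish.
\end{lemma}
\begin{proof}
Let $p$ be such a point. We first construct a geodesic path $\gamma(t)=(t,y(t))$ that
starts at $p$. The equation for it is
$$
\ddot y^i=-\Pi^i_{ab}\dot\gamma^a\dot\gamma^b+q\,\dot y^i,\qquad
q:=\Pi^0_{ab}\dot\gamma^a\dot\gamma^b .
$$
Substituting $\dot y=\xi-\psi(0,y)\log t$ cancels the pole. We get a first order system
for $(y,\xi)$ whose right hand side is a polynomial in $\log t$, with coefficients smooth
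in $(t,y,\xi)$. Powers of $\log t$ are integrable, so Picard iteration gives a solution
with $\gamma(0)=p$ and $\xi(0)=0$. It satisfies $|\dot\gamma|\lesssim|\log t|$ and
$|\gamma(t)-p|\lesssim t|\log t|$. Since $q$ is integrable, there is an affine parameter
$s$ for $\hn$ with $s(0)=0$ and $\dot s=\exp\int_0^tq$. Put $T:=d\gamma/ds$.

Parallel transport along $\gamma$ is given by $\dot V=(-t^{-1}\mathsf N+\mathsf E)V$,
where $\mathsf N=\psi^i(p)\p_i\otimes d\rho$ and $|\mathsf E|\lesssim|\log t|$. As
$\mathsf N^2=0$, the vector $(1+\mathsf N\log t)V$ satisfies a linear system with
integrable coefficients. Hence a parallel frame and its dual coframe have components
$\lesssim|\log t|$.

Consider $\kappa_c:=K_{bc}T^b$, and denote covariant derivatives along $T$ by primes.
Using $\hn_{(a}K_{bc)}=0$ twice, and then the Ricci identity, we get
$$
\kappa''_c=-\tfrac12T^aT^bT^d\,\hn_d\hn_cK_{ab}
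=-\tfrac12T^aT^bT^d\,[\hn_d,\hn_c]K_{ab}=R_{dc}{}^e{}_aT^dT^a\kappa_e .
$$
In a parallel frame this reads $\kappa''=\mathcal R\kappa$, with
$|\mathcal R|\lesssim s^{-1}|\log s|^N$ for some $N$. By the assumption on $p$, we have
$|K|\lesssim t^2\log^2t$ and $|\hn K|\lesssim t\log^2t$ along $\gamma$. So the components
of $\kappa$ and $\kappa'$ in that frame tend to zero as $s\to0$. Put
$\Lambda(s):=\sup_{(0,s]}|\kappa'|$. Then $|\kappa(s)|\leq s\Lambda(s)$, and hence
$$
\Lambda(s)\leq\Lambda(s)\int_0^s s_1|\mathcal R(s_1)|\,ds_1 .
$$
Thus $\kappa=0$ for small $s$. This is impossible, since $K$ is non-degenerate on $M$.
\end{proof}

For the next step, and for later use, we introduce the frame and the matrix
\begin{equation}\label{frame}
e_0:=\rho^2\p_0,\qquad e_i:=\rho\p_i,\qquad G_{ab}:=g(e_a,e_b).
\end{equation}
We call $g$ a \emph{scattering metric} if $(G_{ab})$ is smooth and invertible up to the
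boundary. The $e_a$ form a frame for Melrose's scattering tangent bundle \cite{Me}, so
this notion depends neither on the chart nor on $\rho$. We also put
$D:=\det(z^{ij})$, the determinant of the tangential block of $z$.

\begin{prop}\label{prop-deg}
If $D(p)=0$ at $p\in\p M$, then $g$ is a scattering metric near $p$, and $G_{00}(p)=0$.
\end{prop}
\begin{proof}
Write $z^{00}=\rho u$ and $z^{0i}=\rho v^i$. Along $\p M$, the components of \eqref{met}
give the following identities, where \eqref{b4} is obtained after division by $\rho$:
\begin{gather}
u=2\mu^0,\qquad \Pi^0_{jl}z^{li}=\tfrac12u\,\delta^i_j,\label{b1}\\
v^i+\Pi^0_{0l}z^{li}+u\psi^i=\mu^i,\label{b2}\\
\p_jz^{il}+\Pi^i_{jr}z^{rl}+\Pi^l_{jr}z^{ir}=\delta_j^i\mu^l+\delta_j^l\mu^i,\label{b3}\\
\p_ju+2\Pi^0_{j0}u+2\Pi^0_{jl}v^l=0,\label{b4}\\
\p_0z^{il}+\Pi^i_{0r}z^{rl}+\Pi^l_{0r}z^{ir}+\psi^iv^l+\psi^lv^i=0.\label{b5}
\end{gather}
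After a linear change of $y$, rows $0$ and $1$ of $z$ vanish at $p$. Let $D'$ be the
determinant of $(z^{ij}(p))_{i,j\geq2}$, with $D'=1$ if $n=1$. If $D'=0$, then $z(p)$ has
corank at least three, so its adjugate vanishes to second order at $p$. Lemma
\ref{lem-killing} excludes this, so $D'\neq0$.

At $p$, \eqref{b1} gives $u=0$, and then \eqref{b2} gives $v^1=\mu^1$. From \eqref{b3} and
\eqref{b5} we obtain, at $p$,
$$
dz^{00}=0,\qquad dz^{01}=v^1d\rho,\qquad dz^{11}=2v^1(dx^1-\psi^1d\rho).
$$
Each term in a cofactor of $z$ contains one of $z^{00},z^{01},z^{11}$, or else two factors
that vanish at $p$. So Lemma \ref{lem-killing} shows that $v^1(p)\neq0$. Consequently
$\p_1D(p)=2v^1(p)D'\neq0$, and $D$ is non-zero on a dense subset of $\p M$ near $p$.

Next we show that $u$ vanishes on $\p M$ near $p$. Let $(z^\#_{ij})$ be the adjugate of
$(z^{ij})$. Along $\p M$, \eqref{b1} gives $uz^\#_{jl}=2D\Pi^0_{jl}$, and \eqref{b3} gives
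$\p_jD=2z^\#_{jl}\mu^l-2\Pi^i_{ji}D$. Hence
$$
u\,\p_jD=4D\,\Pi^0_{jl}\mu^l-2\Pi^i_{ji}uD .
$$
Inserting \eqref{b2} into \eqref{b4} and using \eqref{b1}, we get
$$
\p_ju=-2\Pi^0_{jl}\mu^l+u\,(2\Pi^0_{jl}\psi^l-\Pi^0_{j0}).
$$
Since $\Pi^c_{jc}=0$, these two equations combine to
$$
\p_j(u^2D)=4\Pi^0_{jl}\psi^l\,u^2D .
$$
This linear equation has smooth coefficients, and $u^2D$ vanishes at $p$. So $u^2D$, and
hence $u$, vanishes on $\p M$ near $p$.

Thus $z^{00}=\rho^2w$ with $w$ smooth. Let $Z$ be the symmetric matrix with $Z^{00}=w$,
$Z^{0i}=v^i$ and $Z^{ij}=z^{ij}$. Then $\tau=\rho^2|\det Z|$, and
$\det Z(p)=-v^1(p)^2D'\neq0$. Therefore
$g^{-1}=\tau z=|\det Z|\,Z^{ab}e_a\otimes e_b$, so $g$ is a scattering metric near $p$.
Finally, $G_{00}$ is a smooth multiple of $D$.
\end{proof}

\section{Asymptotic forms of metrics}\label{3}
We first determine which metrics of the forms \eqref{form-phi} and \eqref{form-sc} have a
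projective structure that almost extends. We then prove that there are no other examples
with divergent volume density. The last two subsections treat the boundary geometry in
order one and the question of smooth extension.

\subsection{Two asymptotic forms}\label{3.1}
The first result follows the sufficiency proofs in \cite{CG1,CG4}, including their use of
a Reeb-type vector field. Below, $\zeta$ ranges over the smooth vector fields with
$d\rho(\zeta)\equiv0$, and $\varphi$ stands for $\varphi(\rho)$.

\begin{prop}\label{prop-phi}
Let $\varphi$ be smooth, with $\varphi(0)=0$ and $\varphi(t)>0$ for $t>0$. Let $g$ have the
form \eqref{form-phi}, with $C$ smooth and nowhere zero, and $h$ smooth and non-degenerate
on $T\p M$. Then $\tau/\varphi$ is smooth and positive. The projective structure of $g$
almost extends if and only if $\zeta\cdot C\in\frac\varphi\rho C^\infty$ for all $\zeta$.
It extends if and only if $\zeta\cdot C\in\varphi C^\infty$ for all $\zeta$.
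\end{prop}
\begin{proof}
There is a unique vector field that is $h$-orthogonal to $\ker(d\rho)$ and on which $d\rho$
equals $1$. Its flow gives an adapted chart with $h_{0i}=0$. Replacing $C$ by
$C+\varphi h_{00}$ does not affect the two conditions, so we may assume $h_{00}=0$. The claim
on $\tau$ is now clear. The symbols of $\nabla+\frac12d\log\varphi$ are
\begin{gather*}
\Gamma^0_{0a}=\frac{\p_aC}{2C},\qquad
\Gamma^0_{ij}=\frac{\varphi'h_{ij}-\varphi\,\p_0h_{ij}}{2C},\qquad
\Gamma^i_{0j}=\tfrac12h^{il}\p_0h_{lj},\qquad
\Gamma^i_{00}=-\frac{h^{ij}\p_jC}{2\varphi},
\end{gather*}
together with the symbols $\Gamma^i_{jl}$ of $h$ on the level sets of $\rho$. All except
$\Gamma^i_{00}$ are smooth. Since $\Gamma^i_{00}$ is the same for all connections in the
projective class, the result follows.
\end{proof}

For a metric of the form \eqref{form-sc}, the matrix from \eqref{frame} is
\begin{equation}\label{G}
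G_{00}=C+\rho\lambda_0+\rho^2h_{00},\qquad G_{0i}=\tfrac12\lambda_i+\rho h_{0i},\qquad
G_{ij}=h_{ij}.
\end{equation}
Conversely, if the $G_{ab}$ are smooth, we can take $C=G_{00}$, $\lambda=2G_{0i}dx^i$ and
$h=G_{ij}dx^idx^j$ in each chart, and patch by a partition of unity. So the scattering
metrics are exactly the metrics \eqref{form-sc} for which the matrix in \eqref{cond} is
non-degenerate. For them, $\tau/\rho^2$ is smooth and positive.

From now on, $\Gamma^c_{ab}$ denotes the symbols of $\nabla+\frac{d\rho}\rho$. The boundary
is \emph{strongly totally geodesic} in the sense of Definition 2.7 of \cite{CG4} if and only
if $\Gamma^0_{ai}=\Or(\rho)$ for all $a$ and $i$.

\begin{prop}\label{prop-sc}
A scattering metric is projectively pre-compact of order one if and only if
$\ul\lambda=-d\ul C$. In this case the boundary is strongly totally geodesic, and the
connection coefficients of $\nabla$ in the frame $e_a$ are smooth one-forms.
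\end{prop}
\begin{proof}
By the definition of a projective change,
\begin{equation}\label{conn}
\begin{aligned}
\nabla_{\p_a}e_i&=\rho^{-1}\Gamma^0_{ai}e_0+\Gamma^l_{ai}e_l,\\
\nabla_{\p_j}e_0&=\Gamma^0_{j0}e_0+(\rho\Gamma^l_{j0}-\delta^l_j)e_l,\\
\nabla_{\p_0}e_0&=\Gamma^0_{00}e_0+\rho\Gamma^l_{00}e_l .
\end{aligned}
\end{equation}
We have $[e_0,e_i]=\rho e_i$ and $[e_i,e_j]=0$. So each term in the Koszul formula for the
frame $e_a$ is $\Or(\rho)$, and $\nabla_{\p_j}e_a$ always has smooth coefficients. With
$F_i:=\p_iG_{00}+2G_{0i}$, the remaining cases of the Koszul formula read
\begin{equation}\label{koszul}
\begin{aligned}
2g(\nabla_{\p_0}e_0,e_0)&=\p_0G_{00},&
2g(\nabla_{\p_0}e_0,e_i)&=2\p_0G_{0i}-\tfrac1\rho F_i,\\
2g(\nabla_{\p_0}e_i,e_0)&=\tfrac1\rho F_i,&
2g(\nabla_{\p_0}e_i,e_j)&=\p_0G_{ij}+\tfrac1{2\rho}(\p_iF_j-\p_jF_i).
\end{aligned}
\end{equation}
The boundary value of $F_i$ is $\p_i\ul C+\ul\lambda_i$. If $g$ is pre-compact, then
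$\nabla_{\p_0}e_0$ has smooth coefficients by \eqref{conn}, so $F_i=\Or(\rho)$. Conversely,
if $F_i=\Or(\rho)$, then all $\nabla_{\p_a}e_b$ have smooth coefficients. By \eqref{conn},
the functions $\rho^{-1}\Gamma^0_{ai}$, $\Gamma^l_{ai}$, $\Gamma^0_{00}$ and
$\rho\Gamma^l_{00}$ are then smooth.
\end{proof}

\subsection{Necessity of the asymptotic forms}\label{3.2}
We can now prove the classification. Cases (A) and (B) are those stated in the
introduction.

\begin{thm}\label{thm-class}
Let $g$ be a pseudo-Riemannian metric on $M$ whose volume density diverges. Then its
projective structure almost extends if and only if (A) or (B) holds near each $p\in\p M$.
\end{thm}
\begin{proof}
Propositions \ref{prop-phi} and \ref{prop-sc} show that (A) and (B) are sufficient. For the
converse we use the notation of Section \ref{2}. If $D(p)=0$, then $g$ is a scattering
metric with $\ul C(p)=0$ by Proposition \ref{prop-deg}. It is pre-compact of order one by
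Lemma \ref{lem-thomas}, so Proposition \ref{prop-sc} gives (B).

Assume now that $D(p)\neq0$, and let $(H_{ij})$ be the inverse of $(z^{ij})$. By Proposition
\ref{prop-smooth}, $\theta_i:=H_{ij}z^{0j}$ is $\Or(\rho)$. Put $Y_i:=\p_i+\theta_i\p_0$ and
$\omega:=d\rho-\theta_idx^i$. The smooth frame $(\p_0,Y_i)$ is dual to $(\omega,dx^i)$, and
$$
z=z^{ij}Y_i\otimes Y_j+\frac{\det z}{D}\,\p_0\otimes\p_0 .
$$
Hence, with a constant sign $\epsilon$ and $H=H_{ij}dx^idx^j$,
\begin{equation}\label{split}
g=\epsilon\,\vartheta^2+\frac H\tau,\qquad \vartheta:=\frac{|D|^{1/2}}{\tau}\,\omega .
\end{equation}

The main point is that $d\vartheta$ has at most a simple pole, however fast $\tau$ vanishes.
Put $\vartheta_0:=\vartheta(\p_0)=|D|^{1/2}/\tau$, so that
$g(\p_0,\cdot)=\epsilon\vartheta_0\vartheta$. Since $\p_0$ is orthogonal to $Y_i$,
$$
\tau^{-1}H_{ij}\Pi^j_{00}=g(\nabla_{\p_0}\p_0,Y_i)
=-g(\p_0,[\p_0,Y_i])-\tfrac12Y_i\cdot g(\p_0,\p_0)
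=\epsilon\vartheta_0\,d\vartheta(\p_0,Y_i).
$$
So $d\vartheta(\p_0,Y_i)=\Or(\rho^{-1})$. Next, evaluating the exterior derivative of
$g(\p_0,\cdot)$ on $(Y_i,Y_j)$ gives
$$
\epsilon\vartheta_0\,d\vartheta(Y_i,Y_j)=g(\nabla_{Y_i}\p_0,Y_j)-g(\nabla_{Y_j}\p_0,Y_i).
$$
The right hand side does not change if $\nabla$ is replaced by $\hn$. Moreover,
$\hn_{Y_i}\p_0$ is smooth because $\theta_i=\Or(\rho)$. So the right hand side is $\tau^{-1}$
times a smooth function, and $d\vartheta(Y_i,Y_j)$ is smooth. As $(\omega-d\rho)/\rho$ is
smooth, we conclude that
$$
d\vartheta=\frac{d\rho}\rho\wedge\alpha+\Omega,
$$
where $\alpha=\alpha_i(y)dx^i$ and $\Omega$ is a smooth two-form.

Apply $d$ to this equation, multiply by $\rho$ and put $\rho=0$. This gives $d\alpha=0$, and
then $d\Omega=0$. By the Poincar\'e lemma, $\alpha=-dm$ for a function $m(y)$ with $m(p)=0$,
and $\Omega=d\chi$ for a smooth one-form $\chi$. Hence
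$$
\eta:=\vartheta-m\frac{d\rho}\rho-\chi
$$
is closed on $U\cap M$. The form $\tau\eta=|D|^{1/2}\omega-m\frac\tau\rho d\rho-\tau\chi$ is
smooth. It equals $|D|^{1/2}d\rho$ at $p$, and it annihilates $T\p M$. Its kernel is
integrable, so near $p$ it is spanned by commuting vector fields $\p_i+q_i\p_0$ with
$q_i=\Or(\rho)$. These fields are tangent to the boundary. Transporting $\rho$ from the line
$y=y(p)$ by their flows, we obtain a defining function $\hat\rho$ with
$\tau\eta=E\,d\hat\rho$, where $E$ is smooth and positive.

Since $\eta=(E/\tau)\,d\hat\rho$ is closed, the smooth function $\tau/E$ depends only on
$\hat\rho$. Write it as $\varphi=\varphi(\hat\rho)$. The form
$d\rho/\rho-d\hat\rho/\hat\rho$ is smooth, so
$$
\vartheta=\Big(1+m\frac\varphi{\hat\rho}\Big)\frac{d\hat\rho}\varphi+\hat\chi
$$
with $\hat\chi$ smooth. Inserting this into \eqref{split} gives \eqref{form-phi} for
$\hat\rho$, with
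$$
C=\epsilon\Big(1+m\frac\varphi{\hat\rho}\Big)^2,\qquad
h=\frac HE+2\epsilon\Big(1+m\frac\varphi{\hat\rho}\Big)d\hat\rho\odot\hat\chi
+\epsilon\varphi\,\hat\chi^2 .
$$
Here $C(p)=\epsilon$, and $h$ restricts to $H/E$ on $T\p M$. If $d\hat\rho(\zeta)\equiv0$,
then $\zeta\cdot C$ is a smooth multiple of $\varphi/\hat\rho$. So (A) holds.
\end{proof}

Metrics of the shape \eqref{form-phi} are familiar from Levi-Civita's local description of
geodesically equivalent metrics, see \cite{BM}. That theory assumes a second non-degenerate
metric in the projective class, which need not exist here.

\begin{cor}\label{cor-order}
Let $\p M\neq\emptyset$.

(1) If $g$ is projectively pre-compact of order $\beta$, then $k=2/\beta$ is an integer.

(2) Let $k\neq2$ be a positive integer. Then $g$ is projectively pre-compact of order $2/k$
if and only if, near each boundary point, it has the form \eqref{form-k} with $C$ nowhere
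zero, $h$ non-degenerate on $T\p M$ and $\zeta\cdot C=\Or(\rho^{k-1})$. It is projectively
compact of that order if and only if the same holds with $\zeta\cdot C=\Or(\rho^k)$.

(3) Let $\p M$ be connected, let the volume density diverge, and let the projective
structure extend (almost extend). Then either $\tau$ vanishes to infinite order at each
boundary point, or $g$ is projectively compact (pre-compact) of order $2/k$ for a positive
integer $k$.
\end{cor}
\begin{proof}
If $g$ is pre-compact of order $\beta$, then $\rho^{-2/\beta}\tau$ is smooth and positive by
Lemma \ref{lem-thomas}. So the volume density diverges, and $\tau$ is smooth by Proposition
\ref{prop-smooth}. This proves (1).

For $k\neq2$, case (B) cannot occur. In case (A), $\varphi(\rho)/\rho^k$ is smooth and
positive. It depends only on $\rho$, so it can be absorbed into $C$ and $h$. Now (2) follows
from Proposition \ref{prop-phi} and Lemma \ref{lem-thomas}.

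For (3), Theorem \ref{thm-class} shows that $\tau$ is locally a smooth positive multiple of
$\varphi(\rho)$ or of $\rho^2$. Its order of vanishing is therefore constant along $\p M$. If
this order is finite, Lemma \ref{lem-thomas} applies.
\end{proof}

The first alternative in (3) does occur, for example for $\varphi(t)=e^{-1/t}$ and $C=1$.

\subsection{The boundary structure in order one}\label{3.3}
If the boundary is totally geodesic, the boundary values of the $\Gamma^l_{ij}$ define a
connection $\nabla^\rho$ on $T\p M$. Its projective class does not depend on $\rho$, see
Proposition 2.6 of \cite{CG4}. We write $\Ric^\rho$ for its Ricci curvature. For $n\geq2$, we
put $\Rho^\rho=\frac1{n-1}\Ric^\rho$.

\begin{thm}\label{thm-one}
Let $g$ be a pseudo-Riemannian metric on $M$ and let $\rho$ be a defining function.

(1) The metric $g$ is projectively pre-compact of order one if and only if it has the form
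\eqref{form-sc} and \eqref{cond} holds.

(2) In this case the boundary is strongly totally geodesic, and $\ul C$ is a defining
function for its zero set $\p M_0$. The function $\Ric(\xi,\eta)$ is smooth if $\xi$ is
tangent to $\p M$ along $\p M$. If both fields are tangent, its boundary value defines a
tensor $\ul{\Ric}$ on $\p M$. For $n\geq2$, the identities \eqref{ident} hold with
$S=\Rho^\rho-\frac1{n-1}\ul{\Ric}$.
\end{thm}
\begin{proof}
(1) Let $g$ be pre-compact of order one. By Lemma \ref{lem-thomas}, Theorem \ref{thm-class}
applies, and in case (A) the function $\varphi(\rho)/\rho^2$ is smooth and positive. So in
both cases $g$ is a scattering metric. Both implications now follow from Proposition
\ref{prop-sc}.

(2) The first claim is part of Proposition \ref{prop-sc}. At a zero of $\ul C$,
non-degeneracy forces $d\ul C=-\ul\lambda\neq0$.

Let $S_{ij}$ be the boundary value of $\rho^{-1}\Gamma^0_{ij}$. Along $\p M$, \eqref{conn}
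becomes
\begin{equation}\label{bconn}
\nabla_{\p_j}e_0=-e_j,\qquad \nabla_{\p_j}e_i=S_{ji}e_0+\Gamma^l_{ji}e_l .
\end{equation}
Since $g$ is parallel, differentiating $G_{0i}$ and $G_{il}$ and using \eqref{G} gives
$$
\tfrac12\nabla^\rho_j\ul\lambda_i=-\ul h_{ji}+\ul C\,S_{ji},\qquad
\nabla^\rho_j\ul h_{il}=\tfrac12(S_{ji}\ul\lambda_l+S_{jl}\ul\lambda_i).
$$
These are the identities \eqref{ident}, and it remains to identify $S$.

Let $e^a$ be the dual coframe and let $R^g$ be the curvature of $\nabla$. By Proposition
\ref{prop-sc}, all functions $e^a(R^g(\p_c,\p_d)e_b)$ are smooth. Taking the trace in the
frame $e_a$, we get
$$
\Ric(\p_d,e_b)=\rho\,e^i(R^g(\p_i,\p_d)e_b)+\rho^2e^0(R^g(\p_0,\p_d)e_b).
$$
Hence $\Ric(\p_j,\p_l)$ and $\rho\Ric(\p_0,\p_0)$ are smooth. By \eqref{bconn},
$R^g(\p_i,\p_j)e_0$ has vanishing coefficients along $\p M$, so $\Ric(\p_j,\p_0)$ is smooth
as well. Again by \eqref{bconn}, along $\p M$ we have
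$$
e^r(R^g(\p_i,\p_j)e_l)=(R^\rho)_{ij}{}^r{}_l-\delta^r_iS_{jl}+\delta^r_jS_{il},
$$
where $R^\rho$ is the curvature of $\nabla^\rho$. Contracting $r$ with $i$ gives
$\ul{\Ric}=\Ric^\rho-(n-1)S$.
\end{proof}

\begin{remark}
For $n\geq2$, the theorem shows exactly what the hypothesis of \cite{CG4} does. Its
smoothness part is automatic, and the remaining part is $\ul{\Ric}=0$. Since $\ul C\neq0$ on a
dense set, this is necessary as well as sufficient for \eqref{ident} to hold with $\Rho^\rho$
in place of $S$.

Likewise, on sections $\eta^ie_i-te_0$, the connection \eqref{bconn} is
$$
(\eta,t)\mapsto\big(\nabla^\rho_\xi\eta+t\xi,\ \xi\cdot t-S(\xi,\eta)\big).
$$
It always preserves the bundle metric in \eqref{cond}. Under the identification in Theorem
2.13 of \cite{CG4}, it is the normal tractor connection if and only if $\ul{\Ric}=0$.

Away from $\p M_0$, we can choose $\rho$ with $\ul C=\pm1$. Then $\ul\lambda=0$,
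$\nabla^\rho\ul h=0$ and $S=\pm\ul h$, so $\ul{\Ric}=\Ric(\ul h)\mp(n-1)\ul h$. Thus the
hypothesis of \cite{CG4} is an Einstein condition on $\ul h$, whereas every metric $\ul h$
occurs in Theorem \ref{thm-one}.
\end{remark}

\subsection{Obstructions to projective compactness}\label{3.4}
Let $g$ be projectively pre-compact of order one. By \eqref{cond}, there is a function $f$ on
$\p M$ such that $dC+\lambda=f\,d\rho$ along $\p M$. By \eqref{G}, $f$ is the boundary value of
$\p_0G_{00}$ in any adapted chart, so it depends only on $g$ and $\rho$.

If we pass to $\hat\rho=e^w\rho$ and keep $y$, then $e_0$ is multiplied by
$e^w(1+\rho\p_0w)^{-1}=e^{\ul w}+\Or(\rho^2)$. Hence $\ul C$ is multiplied by $e^{2\ul w}$ and
$f$ by $e^{\ul w}$. So $f$ represents a projective density of weight one on all of $\p M$. For
$\lambda=0$ and $\ul C=\pm1$, it is the coefficient of $\rho$ in $C$, which is the mass aspect
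in the normalization of \cite{CG4}.

For the Ashtekar--Romano form, it was observed in Section 2.3 of \cite{BCH} that projective
compactness means constancy of the mass aspect. Theorem 3.9 of \cite{CG4} obtains its
vanishing from a condition on the Ricci curvature. The next result shows that the presence of
light-like infinity can replace that condition.

\begin{thm}\label{thm-mass}
Let $g$ be projectively pre-compact of order one. Then $g$ is projectively compact of order one
if and only if $2\ul C\,df=f\,d\ul C$. On a connected open subset of $\p M$ that meets $\p M_0$,
this equation is equivalent to $f=0$.
\end{thm}
\begin{proof}
Let $\Psi$ be the boundary value of $\nabla_{\p_0}e_0$ with respect to the frame $e_a$. By
\eqref{conn}, $g$ is projectively compact if and only if $\Psi$ is a multiple of $e_0$
everywhere. The boundary value of $F_i/\rho$ is $\p_0F_i=\p_if+2\p_0G_{0i}$. So \eqref{koszul}
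and \eqref{cond} give, along $\p M$,
\begin{align*}
2G(\Psi,e_0)&=f,& 2G(\Psi,e_i)&=-\p_if,\\
2G(e_0,e_0)&=2\ul C,& 2G(e_0,e_i)&=-\p_i\ul C .
\end{align*}
As $G$ is non-degenerate, $\Psi$ is a multiple of $e_0$ exactly where $(f,df)$ is a multiple of
$(2\ul C,d\ul C)$. This implies $2\ul C\,df=f\,d\ul C$. The converse holds where $\ul C\neq0$.
That set is dense, so the first claim follows by continuity.

Suppose that the equation holds on a connected open set $\Sigma$ that meets $\p M_0$. Let $V$ be
a component of $\Sigma\setminus\p M_0$. On $V$ we have $f^2=c\,\ul C$ for a constant $c$. The
closure of $V$ contains a point $p\in\Sigma\cap\p M_0$. By continuity, $f(p)=0$ and
$c\,d\ul C(p)=2f(p)\,df(p)=0$. Hence $c=0$. So $f$ vanishes on $\Sigma\setminus\p M_0$, and
therefore on $\Sigma$.
\end{proof}

We finish with the classification for smooth projective structures.

\begin{thm}\label{thm-smooth}
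For a pseudo-Riemannian metric $g$ on $M$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] The projective structure of $g$ extends to $\barm$, but $\nabla$ does not extend to a
neighborhood of any boundary point.
\item[(ii)] The projective structure of $g$ extends to $\barm$, and the volume density diverges.
\item[(iii)] Near each boundary point, either (A) holds with
$\zeta\cdot C\in\varphi(\rho)C^\infty$ for all $\zeta$, or (B) holds with $f=0$.
\end{itemize}
\end{thm}
\begin{proof}
Assume (i). Then \eqref{met} and \eqref{prol} form a linear system with smooth coefficients, so
$z$ and $\tau=|\det z|$ extend to the boundary, as in \cite{CG3}. If $\tau(p)\neq0$ at a boundary
point, then $g=\tau^{-1}z^{-1}$ is a smooth metric near $p$, contrary to (i). This gives (ii).
Conversely, if $\nabla$ extends near a boundary point, then so does its parallel volume density.
So (ii) implies (i).

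If (ii) holds, Theorem \ref{thm-class} gives (A) or (B) near each boundary point. In both cases
the volume density diverges. Proposition \ref{prop-phi} in case (A), and Lemma \ref{lem-thomas}
with Theorem \ref{thm-mass} in case (B), show that smooth extension is equivalent to the
additional condition in (iii). Hence (ii) and (iii) are equivalent.
\end{proof}

\end{document}
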